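\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\Large\sc Spectral Properties of Fractional Oscillators\\ with Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that all eigenvalues of $(-d^2/dx^2)^{\alpha/2}+V$ are simple for every $0<\alpha<2$ and every convex confining potential $V$, with no symmetry or smoothness assumed. Consecutive eigenvalues are separated by explicit values of the classical action, and for even $V$ the eigenfunctions alternate in parity. For $\alpha\geq1/4$ the eigenvalue counting function differs from the Weyl term by less than one at every energy.
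\end{abstract}

\section{Introduction}
For a Schr\"odinger operator on the line, simplicity of the eigenvalues and their position relative to the semiclassical levels are read off from the theory of ordinary differential equations. This theory is not available for fractional powers of the Laplacian, and information on individual excited states has come mostly from operators with special structure.

In \cite{LM} L\H orinczi and Ma\l ecki solved the eigenvalue problem for $(-d^2/dx^2)^{1/2}+x^2$. Their main theorem expresses the eigenvalues through the zeroes of the Airy function and its derivative. It shows that they are simple and that the eigenfunctions are alternately even and odd. The proof uses the Fourier transform to obtain a differential equation, as does the treatment of $x^4$ in \cite{DL}. For even potentials non-decreasing in $|x|$, Frank, Lenzmann and Silvestre \cite{FLS} proved simplicity within the class of even functions. This does not prevent an even and an odd eigenfunction from sharing an eigenvalue. Lower bounds for the first spectral gap on an interval are given in \cite{Ka} for symmetric single wells and in \cite{Ch} for convex potentials.

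The other well understood case is an interval of length $\ell$ with no potential. After \cite{KKMS,Kw}, simplicity for all $\alpha$ was proved in \cite{FGMP}. Kwa\'snicki and Wszo\l a \cite{KW} recently derived it from the inequalities $(n-1)\pi<\ell\lambda_n^{1/\alpha}<n\pi$, obtained by Dirichlet--Neumann bracketing. Their paper is the closest to ours in method. For non-asymptotic bounds of semiclassical type when $\alpha=2$, see \cite{G,BC}.

Here we consider
\begin{equation}\label{H}
H=\left(-\frac{d^2}{dx^2}\right)^{\alpha/2}+V,\qquad 0<\alpha<2,
\end{equation}
where $V:\R\to(-\infty,\infty]$ is convex, is finite on some open interval, and tends to infinity as $|x|\to\infty$. The operators of \cite{LM,DL} and the interval are special cases. We write $\lambda_1\leq\lambda_2\leq\ldots$ for the eigenvalues, and
$$
\Lambda(\lambda)=\int_\R(\lambda-V(x))_+^{1/\alpha}\,dx
$$
for the classical action, so that $\Lambda(\lambda)/\pi$ is the Weyl term.

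We prove that \emph{every eigenvalue of $H$ is simple}, throughout the range $0<\alpha<2$ (Theorem \ref{main}). This follows from the inequalities
$$
\Lambda(\lambda_n)<n\pi-\delta_\alpha<\Lambda(\lambda_{n+1}),
$$
in which $\delta_\alpha$ does not depend on $V$ or $n$. For $\alpha\geq1/4$ they hold with $\delta_\alpha=0$ and $n\geq1$. For $\alpha<1/4$ they hold with an explicit $\delta_\alpha<0.26$ and $n\geq2$. A Weyl law with remainder less than one follows for $\alpha\geq 1/4$ (Corollary \ref{weyl}). For even $V$ the eigenfunctions alternate in parity (Theorem \ref{parity}). In particular, the simplicity and parity statements of \cite{LM} hold for the massless relativistic oscillators $(-d^2/dx^2)^{1/2}+|x|^\beta$ with every $\beta>0$ (Corollary \ref{powers}).

Section 2 bounds fractional quadratic forms by local ones with variable coefficients. In Section 3 we apply this bound to the order $\alpha$ to estimate eigenvalues from above, and to the dual order $2-\alpha$ to estimate them from below. For $\alpha>0.64$ convexity makes all error terms favourable. For smaller $\alpha$ there is a loss, which we recover near the turning points. Section 4 is an appendix containing the elementary estimates.

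\section{Variational representation}
All functions are real, and we put $s=\alpha/2$ and $\gamma=1+\alpha$. Let
$$
\cE(u)=\int_\R|k|^{2s}|\widehat u(k)|^2dk=\frac{C_s}{2}\iint_{\R^2}\frac{(u(x)-u(y))^2}{|x-y|^{\gamma}}\,dx\,dy,
\qquad C_s=\frac{\Gamma(\gamma)\sin\pi s}{\pi}.
$$
The operator \eqref{H} is defined by the closed form $\cE(u)+\int Vu^2$ in $L^2(\{V<\infty\})$, with functions extended by zero. Its resolvent is compact by Rellich's criterion.

For an open interval $J$ and $0<\sigma<1$ set
\begin{equation}\label{rep}
\cN_J^\sigma(u)=\frac{\sin\pi\sigma}{\pi}\int_0^\infty t^{\sigma-2}\min_{h\in H^1(J)}\int_J\big(h_x^2+t(u-h)^2\big)\,dx\,dt,
\end{equation}
and define $\cD_J^\sigma$ in the same way with $H^1_0(J)$. We omit the superscript when $\sigma=s$. By the spectral theorem these are the forms of the $\sigma$th powers of the Neumann and Dirichlet Laplacians on $J$. In particular $\cN_\R=\cE$. On a half-line, $2\cN_J(u)$ and $2\cD_J(u)$ are the values of $\cE$ on the even and odd extensions of $u$. On a bounded interval, expansion of $F$ in sines and of $u$ in cosines gives
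\begin{equation}\label{dual}
\Big(\int_JF_x\,u\,dx\Big)^2\leq\cD_J^{1-s}(F)\,\cN_J(u),\qquad F\in H_0^1(J).
\end{equation}
The next lemma is a version of the comparisons in \cite{CS,N,KW}.

\begin{lem}\label{bracket}
If finitely many points cut $\R$ into intervals $J_i$, then
$\sum_i\cN_{J_i}(u)\leq\cE(u)\leq\sum_i\cD_{J_i}(u)$.
Both inequalities are strict if $0\neq u\in H^s(\R)$ vanishes on one of the two unbounded intervals.
\end{lem}
\begin{proof}
The inequalities follow by restricting and by gluing the functions $h$ in \eqref{rep}. Suppose one of them is an equality and $u=0$ on the interval $(c,\infty)$ of the partition. Then for almost every $t$ the unique minimizer on $\R$, namely $\frac12\sqrt t\int e^{-\sqrt t|x-y|}u(y)\,dy$, agrees on $(c,\infty)$ with the minimizer there, which is $0$. Thus the Laplace transform of $u(c-\cdot)$ vanishes, and $u=0$.
\end{proof}

Our basic tool is the tangent inequality for the operator concave function $z^\sigma$, taken at a multiplication operator $\rho^2$. It has the following explicit form.

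\begin{lem}\label{local}
Let $\rho>0$ be locally Lipschitz on $J$, and let $g$ be Lipschitz with compact support in $J$. With $w=\rho^{\sigma-1}g$ and $\mu=\rho_x/\rho$,
$$
\cD_J^\sigma(g)\leq\int_J\Big((1-\sigma)\rho^2w^2+\sigma w_x^2+\frac{\sigma(1-\sigma^2)}{3}\mu^2w^2\Big)dx .
$$
\end{lem}
\begin{proof}
Take $h=(1-p)g$, where $p=\rho^2/(t+\rho^2)$. Then $g-h=pg$ and $h_x=(1-p)(g_x-2p\mu g)$. Beta integrals give
$$
\frac{\sin\pi\sigma}{\pi}\int_0^\infty t^{\sigma-1}p^2dt=(1-\sigma)\rho^{2\sigma},\qquad
\frac{\sin\pi\sigma}{\pi}\int_0^\infty t^{\sigma-2}(1-p)^2p^jdt=\sigma c_j\rho^{2\sigma-2},
$$
with $c_0=1$, $c_1=(1-\sigma)/2$ and $c_2=(1-\sigma)(2-\sigma)/6$. It remains to note that
$$
g_x^2-4c_1\mu gg_x+4c_2\mu^2g^2=\big(g_x-(1-\sigma)\mu g\big)^2+\tfrac13(1-\sigma^2)\mu^2g^2. \qedhere
$$
\end{proof}

For $s<1/2$ put $\tau_s=\pi\big(\Gamma(\tfrac12+s)/\Gamma(\tfrac12-s)\big)^{1/(2s)}$. Lieb's sharp Sobolev inequality \cite{L} on the line reads $\cE(u)\geq(2\tau_s)^{2s}\|u\|_{2/(1-2s)}^2$. Applying it and H\"older's inequality to even extensions, we obtain the following.

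\begin{lem}\label{tail}
Let $s<1/2$, let $J$ be a half-line, and let $\kappa\geq0$ satisfy $\int_J\kappa<\tau_s$. If $u\in H^s(\R)$ does not vanish identically on $J$, then $\int_J\kappa^{2s}u^2<\cN_J(u)$.
\end{lem}

\section{Eigenvalues and eigenfunctions of $H$}
\subsection{Basic comparison properties}
The function $\Lambda(\lambda)$ increases continuously and strictly from $0$ to $\infty$ on $(\inf V,\infty)$. Fix $\lambda>\inf V$ and write $\Lambda=\Lambda(\lambda)$. Let $I$ be the interior of $\{V<\lambda\}$, and put
$$
q=(\lambda-V)_+,\qquad \kappa=q^{1/\alpha},\qquad \xi(x)=\int_{-\infty}^x\kappa,\qquad d=\min(\xi,\Lambda-\xi).
$$
We use $\xi\in(0,\Lambda)$ as a coordinate on $I$ and call $\int_J\kappa\,dx$ the \emph{action} of an interval $J$. Primes denote derivatives in $\xi$, and $\eps=\kappa'/\kappa$.

Since $(\kappa^\gamma)'=\gamma q_x/\alpha$ is non-increasing, $\kappa^\gamma$ is a positive concave function of $\xi$. Hence
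\begin{equation}\label{slope}
-\frac1{\gamma(\Lambda-\xi)}\leq\eps\leq\frac1{\gamma\xi}.
\end{equation}
Also $\int(\kappa^\gamma)'(h\kappa^{-\gamma})'d\xi\geq0$ for every Lipschitz $h\geq0$ with compact support in $I$, that is,
\begin{equation}\label{concave}
\int\eps h'\,d\xi\geq\gamma\int\eps^2h\,d\xi .
\end{equation}

We call an interval $J\subset I$ \emph{binding} if $\cD_J(u)\leq\int_Jqu^2dx$ for some non-zero $u\in L^2(J)$. A half-line $J$ is called binding if the strict inequality holds for some $u\in L^2(J\cap I)$. We call $J\subset I$ \emph{short} if $\int_Jqu^2dx\leq\cN_J(u)$ whenever $\int_Jqu\,dx=0$.

\begin{lem}\label{count}
(a) If there are $n$ disjoint binding intervals, then $\lambda_n<\lambda$.

(b) Let $\tau=0$, or let $s<1/2$ and $0<\tau<\tau_s$. If $\{\tau<\xi<\Lambda-\tau\}$ can be cut into at most $n$ short intervals, then $\lambda_{n+1}>\lambda$.
\end{lem}
\begin{proof}
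(a) Complete the intervals to a partition of $\R$, and let $u\neq0$ be a linear combination of the $n$ corresponding functions. By Lemma \ref{bracket}, $\cE(u)\leq\int qu^2=\int(\lambda-V)u^2$. The inequality is strict: either $u$ vanishes on the leftmost interval, or that interval is a binding half-line on which $u\neq0$. Now apply the min-max principle.

(b) If $\lambda_{n+1}\leq\lambda$, then some $u\neq0$ in the span of the first $n+1$ eigenfunctions has $\int_Jqu=0$ on every short interval $J$ of the partition. This $u$ satisfies $\cE(u)\leq\int qu^2$. On each of the two remaining half-lines, either $u=0$ or $\int_Jqu^2<\cN_J(u)$. This is Lemma \ref{tail} if $\tau>0$, and is clear if $\tau=0$. Summing over the partition and using Lemma \ref{bracket} gives $\int qu^2<\cE(u)$, a contradiction.
\end{proof}

An interval $J\subset I$ is short provided that
\begin{equation}\label{short}
\cD_J^{1-s}(F)\leq\int_J\frac{F_x^2}{q}\,dx\qquad\text{for all }F\in C_0^\infty(J).
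\end{equation}
Indeed, \eqref{dual} then gives $(\int_Jfu)^2\leq\cN_J(u)\int_Jf^2/q$ for all $f\in C_0^\infty(J)$ with zero integral. As $q$ is bounded, these functions are dense among the functions with zero integral in $L^2(J,dx/q)$. So we may take $f=qu$.

To check \eqref{short} we use Lemma \ref{local} with $\sigma=1-s$. Put $w=\rho^{-s}F$ and $E=(\rho/\kappa)^{2s}$, so that $F_x^2/q=E(w_x+s\mu w)^2$. The right side of \eqref{short} minus the left side is then at least $sR$, where
\begin{equation}\label{R}
R=\int_J\Big[\Big(1+\frac{E-1}{s}\Big)w_x^2+2E\mu ww_x+\Big(sE+s-\frac23-\frac{s^2}{3}\Big)\mu^2w^2-\rho^2w^2\Big]dx .
\end{equation}
Thus $J$ is short if $R\geq0$ for some choice of $\rho$ and all $F$. Define
\begin{equation}\label{b}
b=\frac{(30-20\gamma+\gamma^2)_+}{12\gamma^2},\qquad
b_0=\begin{cases}0,&\alpha\geq1/4,\\ 0.042,&\alpha<1/4.\end{cases}
\end{equation}
Note that $b=0$ for $\alpha\geq0.64$.

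\begin{lem}\label{bulk}
Let $J\subset I$ be an interval.

(a) Suppose $\int_J(1-b_0/d^2)\,d\xi=\pi$, and if $\alpha<1/4$ suppose also that $d\geq3$ on $J$. Then $J$ is binding.

(b) If $\int_J\big(1+b/(2d^2)\big)\,d\xi\leq\pi$, then $J$ is short.
\end{lem}
\begin{proof}
In both parts we take $\rho=\kappa$ and $w=\kappa^{-1/2}z$. Then $w_x=\kappa^{1/2}(z'-\eps z/2)$, $\mu=\kappa\eps$ and $dx=d\xi/\kappa$.

(a) Let $u=\kappa^{1/2-s}z$, with $z$ Lipschitz and compactly supported in $J$. Lemma \ref{local}, followed by \eqref{concave} with $h=z^2$, gives
\begin{align*}
\frac1s\Big(\cD_J(u)-\int_Jqu^2dx\Big)
&\leq\int_J\Big[\Big(z'-\frac{\eps z}{2}\Big)^2+\frac{1-s^2}{3}\eps^2z^2-z^2\Big]d\xi\\
&\leq\int_J\Big[z'^2-z^2+\Big(\frac1{12}-s-\frac{s^2}{3}\Big)\eps^2z^2\Big]d\xi
\leq\int_J\big(z'^2-\vartheta^2z^2\big)d\xi,
\end{align*}
where $\vartheta=1-b_0/d^2$. In the last step, the coefficient of $\eps^2$ is negative for $s\geq1/8$. Otherwise we use $|\eps|\leq1/d$ and $\vartheta^2\leq1-1/(12d^2)$ for $d\geq3$.

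By concavity, $\kappa^\gamma\geq cd$ for some $c>0$. By Hardy's inequality the map $z\mapsto u$ is therefore continuous from $H^1_0(J,d\xi)$ to $L^2(J,dx)$. Since $\cD_J$ is lower semicontinuous, the estimate extends to all $z\in H_0^1(J,d\xi)$. The function $m=\vartheta^{-1/2}$ is convex in $\xi$, being a convex non-increasing function of $d$. By Lemma \ref{LG} the last integral is non-positive for some $z\neq0$.

(b) Here $E=1$, and \eqref{R}, \eqref{concave} and \eqref{slope} give
\begin{align*}
R&=\int_J\Big[z'^2+\eps zz'+\Big(2s-\frac{17}{12}-\frac{s^2}{3}\Big)\eps^2z^2-z^2\Big]d\xi\\
&\geq\int_J\Big[z'^2-z^2-\frac{30-20\gamma+\gamma^2}{12}\,\eps^2z^2\Big]d\xi
\geq\int_J\big(z'^2-\vartheta^2z^2\big)d\xi,
\end{align*}
where now $\vartheta=1+b/(2d^2)$. The function $m=\vartheta^{-1/2}=d/\sqrt{d^2+b/2}$ is concave in $\xi$, so $R\geq0$ by Lemma \ref{LG}.
\end{proof}

\subsection{Turning points}
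For $\alpha<1/4$ we need sharper estimates near the ends of $I$. In this subsection $s<1/8$, and
\begin{equation}\label{a}
a_0=3+0.3s,\qquad a_1=3.16-s/6,\qquad \omega=3.014+0.3s .
\end{equation}

\begin{lem}\label{endD}
A half-line $J$ with endpoint in $I$ and action $a_0$ is binding.
\end{lem}
\begin{proof}
We compare $\kappa$ with an exponential. After a translation and a reflection we may assume $J=(0,\infty)$.

\medskip\noindent\emph{(Step 1)} Introduce the coordinate $X\in(0,\infty)$ on $J\cap I$ by
$$
\eta:=\int_x^\infty\kappa=a_0e^{-X},\qquad\text{so that}\qquad \dot x:=\frac{dx}{dX}=\frac\eta\kappa .
$$
Let $x,y$ correspond to $X,Y$, and put $\Delta=|X-Y|$ and $t=\Delta/(X+Y)$. Since $\kappa$ is a positive concave function of $\eta$, the derivative $\dot x$ is non-increasing in $X$. Hence $x/X$ is non-increasing and $|x-y|/(x+y)\leq t$.

Since $\log\kappa$ is concave in $x$, Jensen's inequality gives $|\int_x^y\kappa|\geq\sqrt{\kappa(x)\kappa(y)}\,|x-y|$. Therefore
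$$
\frac{\sqrt{\dot x\dot y}}{|x-y|}\geq\frac1{2\sinh(\Delta/2)}\geq\frac{e^{-\Delta^2/24}}{\Delta}.
$$
Together these inequalities yield
\begin{equation}\label{kernel}
\nu:=(\dot x\dot y)^{\gamma/2}\Big(\frac1{|x-y|^\gamma}-\frac1{(x+y)^\gamma}\Big)\geq\Big(1-\frac{\gamma\Delta^2}{24}\Big)\nu_0,
\qquad \nu_0:=\frac{1-t^\gamma}{\Delta^\gamma}.
\end{equation}

\medskip\noindent\emph{(Step 2)} Let $g\geq0$ be Lipschitz with compact support in $(0,\infty)$. Put $u(x)=\dot x^{\,s-1/2}g(X)$ on $J\cap I$ and $u=0$ elsewhere. Then
$$
\int qu^2dx=a_0^{2s}\int e^{-2sX}g^2dX,\qquad
\cD_J(u)=\cE(u)+C_s\iint\frac{u(x)u(y)}{(x+y)^\gamma}\,dx\,dy .
$$
Remove the pairs with $\Delta\leq r$ from the double integrals, and expand the square in $\cE(u)$. For $x$ in the support of $u$, the integral of $|x-y|^{-\gamma}$ over the remaining $y\in\R$ is $s^{-1}(r\dot x)^{-2s}+O(r^{1-2s})$, uniformly, because $\dot x$ is positive and locally Lipschitz. Hence
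$$
\cD_J(u)=C_s\lim_{r\downarrow0}\Big(\frac{r^{-2s}}{s}\int g^2dX-\iint_{\Delta>r}g(X)g(Y)\,\nu\,dX\,dY\Big).
$$
The same formula with $\nu_0$ in place of $\nu$ gives $\cD_J(g)$. By \eqref{kernel}, $\cD_J(u)<\int qu^2dx$ as soon as
\begin{equation}\label{trial}
\cD_J(g)+\frac{\gamma C_s}{24}\iint g(X)g(Y)\,\Delta^2\nu_0\,dX\,dY<a_0^{2s}\int e^{-2sX}g^2dX .
\end{equation}
By Lemma \ref{trialvalue} this holds for $Xe^{-3X/2}$. It therefore holds for a compactly supported $g$ with $0\leq g\leq Xe^{-3X/2}$ that is sufficiently close to this function in $H^1$.
\end{proof}

\begin{lem}\label{endN}
If $\Lambda\geq2a_1$, then $J=\{0.44-s/6<\xi<a_1\}$ is short. So is its image under $\xi\mapsto\Lambda-\xi$.
\end{lem}
\begin{proof}
The second statement follows from the first by reflecting $V$. On $J$ put
$$
v=\frac1{\xi+s/6}\in(0.31,2.28),\qquad P=\max\Big(1,\frac{3+2v}{4}\Big)\in[1,2),\qquad \rho=\kappa\,e^{(P-1)/2}.
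$$
We show that $R\geq0$ for this $\rho$.

\medskip\noindent\emph{(Step 1)} We have $E=e^{s(P-1)}\in[1,e^{1/8}]$. From $\log E\leq\sinh\log E$ it follows that
$$
1+\frac{E-1}{s}\geq P+\frac{(E-1)^2}{2sE}.
$$
Where $P>1$ we use
$$
\frac{(E-1)^2}{2sE}w_x^2+2(E-1)\mu ww_x\geq-2sE\mu^2w^2,\qquad \frac23+s\Big(E-1+\frac s3\Big)<0.69 .
$$
Put $K=0.69$ where $P>1$, and $K=2/3$ where $P=1$. Then \eqref{R} gives
$$
R\geq\int_J\big(Pw_x^2+2\mu ww_x-K\mu^2w^2-\rho^2w^2\big)dx .
$$

\medskip\noindent\emph{(Step 2)} Substitute $w=(P\kappa)^{-1/2}z$ and put $r=P'/(2P)$. Then $\mu=\kappa(\eps+Pr)$ and $w_x=(\kappa/P)^{1/2}(z'-(r+\eps/2)z)$. With $h=(1/P-1/2)z^2\geq0$, the last integral equals
$$
\int_J\Big[z'^2+\eps h'-\Big(\frac{e^{P-1}}{P}+r^2+\Big(\frac1P-\frac14\Big)\eps^2+\frac KP(\eps+Pr)^2\Big)z^2\Big]d\xi .
$$
By \eqref{concave}, $\int\eps h'\geq\int\eps^2h$. Hence
$$
R\geq\int_J(z'^2-Qz^2)\,d\xi,\qquad Q=\frac{e^{P-1}}{P}+r^2+\frac{\eps^2}{4}+\frac KP(\eps+Pr)^2 .
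$$

\medskip\noindent\emph{(Step 3)} On $J$ we have $d=\xi$ and $\gamma\xi\geq\xi+s/6$, so $|\eps|\leq v$ by \eqref{slope}. Thus
\begin{equation}\label{Q1}
Q\leq1+\tfrac{11}{12}v^2\qquad\text{for }v<1/2 .
\end{equation}
For $v>1/2$ we have $Pr=-v^2/4$ and $\Lambda-\xi>4$, so $-1/4\leq\eps\leq v$. As a function of $\eps$, $Q$ is a convex quadratic with vertex at
$$
\frac{Kv^2}{P+4K}\leq0.19v^2\leq\frac{v-1/4}{2}.
$$
It is therefore largest at $\eps=v$. Using also $e^p\leq(1+p)(1+p^2/2)$ for $p=P-1\in[0,1]$, we obtain
\begin{equation}\label{Q2}
Q\leq1+\frac{(2v-1)^2}{32}+\frac{v^4}{(3+2v)^2}+\frac{v^2}{4}+\frac{0.1725\,v^2(4-v)^2}{3+2v}\qquad\text{for }v>1/2 .
\end{equation}
Now take $\vartheta=0.98+0.24v$ and $m=\vartheta^{-1/2}$. By Lemma \ref{poly}, $Q\leq\vartheta^2-m''/m$. Moreover
$$
\int_J\vartheta\,d\xi=0.98\cdot2.72+0.24\log(79/11)<3.139<\pi .
$$
Lemma \ref{LG} gives $R\geq0$.
\end{proof}

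\subsection{Eigenvalues}
Put $\delta_\alpha=0$ for $\alpha\geq1/4$, and $\delta_\alpha=2\pi-2\omega=2\pi-6.028-0.3\alpha$ for $\alpha<1/4$.

\begin{thm}\label{main}
Let $0<\alpha<2$, and let $V:\R\to(-\infty,\infty]$ be convex, finite on some open interval, and such that $V(x)\to\infty$ as $|x|\to\infty$. Then all eigenvalues of $H$ are simple. Moreover,
\begin{equation}\label{sep}
\int_\R(\lambda_n-V)_+^{1/\alpha}dx<n\pi-\delta_\alpha<\int_\R(\lambda_{n+1}-V)_+^{1/\alpha}dx
\end{equation}
for all $n\geq1$ if $\alpha\geq1/4$, and for all $n\geq2$ if $\alpha<1/4$.
\end{thm}
\begin{proof}
Choose $\lambda$ with $\Lambda=n\pi-\delta_\alpha$. We have to show that $\lambda_n<\lambda<\lambda_{n+1}$.

\medskip\noindent\emph{(Step 1)} Let $\alpha\geq1/4$. The $n$ intervals $\{(j-1)\pi<\xi<j\pi\}$ are binding by Lemma \ref{bulk}(a). Hence $\lambda_n<\lambda$ by Lemma \ref{count}(a).

Put $\tau=\sqrt{b/2}$. By Lemma \ref{constants}, this value is allowed in Lemma \ref{count}(b). Since
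$$
\int_\tau^{\Lambda-\tau}\Big(1+\frac b{2d^2}\Big)d\xi\leq\Lambda=n\pi,
$$
Lemma \ref{bulk}(b) cuts $\{\tau<\xi<\Lambda-\tau\}$ into at most $n$ short intervals. Hence $\lambda_{n+1}>\lambda$.

\medskip\noindent\emph{(Step 2)} Let $\alpha<1/4$ and $n\geq2$, so that $\Lambda=(n-2)\pi+2\omega$. The two half-lines of action $a_0$ are disjoint, and they are binding by Lemma \ref{endD}. Between them $d\geq3$, and
$$
\int_{a_0}^{\Lambda-a_0}\Big(1-\frac{b_0}{d^2}\Big)d\xi\geq\Lambda-2a_0-0.028=(n-2)\pi .
$$
Lemma \ref{bulk}(a) supplies $n-2$ further binding intervals, so $\lambda_n<\lambda$.

For the other inequality take $\tau=0.44-s/6$, which is less than $\tau_s$ by Lemma \ref{constants}. If $n\geq3$, then $\Lambda>2a_1$. Lemma \ref{endN} gives two short intervals, and by Lemma \ref{constants} the region between them satisfies
$$
\int_{a_1}^{\Lambda-a_1}\Big(1+\frac b{2d^2}\Big)d\xi\leq\Lambda-2a_1+\frac b{a_1}\leq(n-2)\pi .
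$$
It can thus be cut into at most $n-2$ short intervals, and $\lambda_{n+1}>\lambda$. If $n=2$, we use instead the larger energy at which $\Lambda=2a_1$. There the two intervals of Lemma \ref{endN} suffice, and we obtain $\Lambda(\lambda_3)>2a_1>2\omega$.

\medskip\noindent\emph{(Step 3)} By \eqref{sep}, $\lambda_n<\lambda_{n+1}$ for all $n\geq2$. Finally, $\cE(|u|)<\cE(u)$ whenever $u$ changes sign. Every ground state therefore has constant sign, which implies $\lambda_1<\lambda_2$.
\end{proof}

\begin{cor}\label{weyl}
If $1/4\leq\alpha<2$, then for every $\lambda\in\R$
$$
\Big|\,\#\{n:\lambda_n\leq\lambda\}-\frac1\pi\int_\R(\lambda-V)_+^{1/\alpha}dx\,\Big|<1 .
$$
\end{cor}

\begin{rem}
The constant $1$ cannot be replaced by a smaller one independent of $\alpha$. Indeed, for an interval $\Lambda(\lambda_n)/\pi=n-(2-\alpha)/4+o(1)$ as $n\to\infty$, by \cite{Kw}. We have not decided whether \eqref{sep} also holds with $\delta_\alpha=0$ when $\alpha<1/4$.
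\end{rem}

\subsection{Eigenfunctions}
Let $\varphi_n$ be the eigenfunction belonging to $\lambda_n$.

\begin{thm}\label{parity}
If $V$ in Theorem \ref{main} is even, then $\varphi_n(-x)=(-1)^{n-1}\varphi_n(x)$ for all $n\geq1$.
\end{thm}
\begin{proof}
By simplicity each $\varphi_n$ is even or odd, and $\varphi_1$ is even because it has constant sign. Let $n\geq2$ and choose $\lambda$ as in the proof of Theorem \ref{main}. The $n$ binding intervals and their test functions can be chosen so that reflection permutes them. If there is a central interval, its test function is even. The span of these functions has an even part of dimension $\lceil n/2\rceil$ and an odd part of dimension $\lfloor n/2\rfloor$.

By the min-max principle, at least $\lceil n/2\rceil$ even and at least $\lfloor n/2\rfloor$ odd eigenfunctions have eigenvalues below $\lambda$. There are exactly $n$ such eigenvalues. Hence exactly $\lfloor n/2\rfloor$ of $\varphi_1,\ldots,\varphi_n$ are odd, for every $n$.
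\end{proof}

\begin{cor}\label{powers}
Suppose that $0<\alpha<2$ and $\beta\geq1$, or that $\alpha\geq1$ and $0<\beta<2$. Then $(-d^2/dx^2)^{\alpha/2}+|x|^\beta$ has simple eigenvalues, and its eigenfunctions alternate in parity. If also $\min(\alpha,\beta)\geq1/4$, then for all $n\geq1$
$$
n-1<\frac2\pi\,\frac{\Gamma(1+1/\alpha)\,\Gamma(1+1/\beta)}{\Gamma(1+1/\alpha+1/\beta)}\,\lambda_n^{1/\alpha+1/\beta}<n .
$$
\end{cor}
\begin{proof}
In the first case $|x|^\beta$ is convex, and the middle expression is $\Lambda(\lambda_n)/\pi$. The second case reduces to the first by the Fourier transform, which interchanges $\alpha$ and $\beta$ and preserves parity.
\end{proof}

\section{Appendix: Elementary estimates}
We begin with the classical Liouville--Green transformation \cite[Chapter 6]{O}.

\begin{lem}\label{LG}
Let $m$ be positive and Lipschitz on the closure of a bounded interval $J$, with $m''$ a finite measure. Put $\vartheta=m^{-2}$. The form
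$$
\int_J\Big[z'^2-\Big(\vartheta^2-\frac{m''}{m}\Big)z^2\Big]d\xi,\qquad z\in H_0^1(J),
$$
is non-negative if $\int_J\vartheta\leq\pi$. It vanishes for some $z\neq0$ if $\int_J\vartheta=\pi$.
\end{lem}
\begin{proof}
Let $\theta$ be the primitive of $\vartheta$ vanishing at the left end of $J$, and write $z=my$. Since $z'^2=m^2y'^2+(mm'y^2)'-mm''y^2$, the form equals $\int((dy/d\theta)^2-y^2)\,d\theta$. The first claim is Wirtinger's inequality. For the second take $y=\sin\theta$.
\end{proof}

\begin{lem}\label{constants}
If $s\geq1/8$ and $b>0$, then $s<0.32$ and $b<2\tau_s^2$. If $s<1/8$, then $\tau_s>0.44-s/6$ and $a_1-b/(2a_1)\geq\omega$.
\end{lem}
\begin{proof}
With $\psi=\Gamma'/\Gamma$, the Taylor series of $\log\Gamma$ at $1/2$ gives
$$
\log\frac{\tau_s}{\pi}=\psi(1/2)-\sum_{k\geq1}\frac{2(2s)^{2k}}{2k+1}\sum_{j\geq0}\frac1{(2j+1)^{2k+1}} .
$$
Here $\pi e^{\psi(1/2)}>0.4409$, and the inner sums are less than $1.052$. Thus
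$$
\tau_s\geq0.4409\,e^{-T},\qquad T=\frac{2.81s^2}{1-4s^2}.
$$
For $s<1/8$ we have $T\leq0.375s$, whence $\tau_s>0.44-s/6$.

The function $b_*=\frac{5}{2\gamma^2}-\frac{5}{3\gamma}+\frac1{12}$, whose positive part is $b$, is convex in $s$. It equals $11/12$ at $s=0$ and $0.35$ at $s=1/8$, and it is negative for $0.32\leq s<1$. Now $2\tau_s^2\geq0.388(1-2T)$ on $[1/8,0.32]$. The right side is concave, exceeds $0.351$ at $s=1/8$, and is positive at $s=0.32$. It therefore exceeds $b_*$ on this interval.

For $s<1/8$ convexity gives $b\leq11/12-4.5s$. Hence $b/(2a_1)\leq0.1451-0.6s$, and $a_1-b/(2a_1)\geq3.0149+0.4s\geq\omega$.
\end{proof}

\begin{lem}\label{trialvalue}
For $0<s<1/8$, inequality \eqref{trial} holds with $g=Xe^{-3X/2}$.
\end{lem}
\begin{proof}
We have $\int g^2=2/27$, and the sine transform of $g$ is a multiple of $k/(k^2+9/4)^2$. Hence $\cD_J(g)=(3/2)^{2s}G\int g^2$, where
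$$
G=\frac{\Gamma(\frac32+s)\Gamma(\frac52-s)}{\Gamma(\frac32)\Gamma(\frac52)}=\frac{(1-4s^2)(1-2s/3)}{\cos\pi s}.
$$
In the variables $X+Y$ and $t$, the double integral in \eqref{trial} becomes
$$
\frac{\Gamma(5-2s)}{4(3/2)^{5-2s}}\int_0^1(1-t^2)(t^{1-2s}-t^2)\,dt
=\frac{\Gamma(5-2s)}{4(3/2)^{5-2s}}\Big(\frac1{2(1-s)(2-s)}-\frac2{15}\Big).
$$
The reflection formula gives $\gamma C_s\Gamma(5-2s)=12s(1-s)(2-s)G$. Also $\int e^{-2sX}g^2=(1+2s/3)^{-3}\int g^2$. So the ratio of the left side of \eqref{trial} to the right side is
$$
\Big(\frac3{2a_0}\Big)^{2s}\,\frac{1-4s^2}{\cos\pi s}\,\Big(1-\frac{2s}{3}\Big)\Big(1+\frac{2s}{3}\Big)^3
\Big[1+\frac{4s}{9}\Big(\frac14-\frac{(1-s)(2-s)}{15}\Big)\Big].
$$
The product formula for the cosine and Taylor's formula yield
\begin{gather*}
\log\frac{1-4s^2}{\cos\pi s}\leq\frac{4s^2(\pi^2/8-1)}{1-4s^2/9}\leq0.95s^2,\\
\log\Big(1-\frac{2s}{3}\Big)+3\log\Big(1+\frac{2s}{3}\Big)\leq\frac{4s}{3}-0.86s^2 .
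\end{gather*}
The logarithm of the square bracket is at most $7s/135+0.09s^2$. The logarithm of the ratio is thus at most
$$
2s\Big(\log\frac32+\frac23+\frac7{270}+0.09s-\log a_0\Big).
$$
This is negative, because $\log\frac32+\frac23+\frac7{270}<1.0981<\log3$ and $\log a_0\geq\log3+0.09s$.
\end{proof}

\begin{lem}\label{poly}
Let $v=1/(\xi+s/6)$, $\vartheta=0.98+0.24v$ and $m=\vartheta^{-1/2}$. Then $M=\vartheta^2-m''/m$ exceeds the right side of \eqref{Q1} for $0.31\leq v\leq1/2$, and the right side of \eqref{Q2} for $1/2\leq v\leq2.28$.
\end{lem}
\begin{proof}
Since $v'=-v^2$, we have
$$
M=\vartheta^2+v^3W,\qquad W=\frac{0.06\,(3.92+0.24v)}{\vartheta^2}.
$$
The function $W$ decreases in $v$ and exceeds $0.2$ at $v=1/2$. So on $[0.31,1/2]$
$$
M-1-\tfrac{11}{12}v^2\geq-0.0396+0.4704v-0.86v^2+0.2v^3 .
$$
The right side is concave on this interval and positive at both ends.

On $[1/2,2.28]$ we have $W\geq0.8/(3+2v)$. Indeed, this is equivalent to
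$$
-0.06272+0.13728v-0.01728v^2\geq0,
$$
which follows from concavity and the values at the ends. Insert this bound in $M$, subtract the right side of \eqref{Q2}, and multiply by $(3+2v)^2$. With $p=v-1$, the result is exactly
$$
0.41625-0.697p+0.4906p^2+2.4344p^3-0.1521p^4-0.345p^5 .
$$
For $-1/2\leq p\leq0$ this is at least $0.416-0.305-0.01>0$. For $0\leq p\leq1.28$ the first three terms form a quadratic with negative discriminant, and the last three have a non-negative sum.
\end{proof}

\end{document}
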